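# $\mathcal N=1$ QED in 2+1 dimensions: Enhanced symmetries survive symmetry-breaking deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two versions of three-dimensional sQED with two flavors have infrared symmetry $SU(3)$ and $O(4)$, manifest in dual $\mathcal N=1$ Wess-Zumino models. These fixed points are known to be stable against deformations that preserve the ultraviolet $U(2)$. We remove this symmetry assumption. In the $D=4-\varepsilon$ expansion, both are stable against every cubic superpotential, and for $SU(3)$ we obtain all the exponents at two loops. The $SU(3)$ point is moreover the unique global minimum of the one-loop $A$-function among all eight-field models. This follows from a sharp bound on anomalous dimensions, saturated only by Cartan's isoparametric cubics. We also prove that the one-loop flow defining the $SU(3)$ duality ends at this point. The same argument gives an sQED with a monopole superpotential whose $U(1)$ symmetry enhances to $SO(3)$.

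## 1 Introduction and results

A gauge theory in 2+1 dimensions can have more symmetry in the infrared (IR) than in its Lagrangian. For this to happen without fine tuning, the symmetric fixed point must be attractive, and the renormalization group (RG) flow must reach it.

Benini and Benvenuti [1] studied this problem for $U(1)$ gauge theories with two flavors and minimal supersymmetry. Starting from $\mathcal N=4$ mirror symmetry [3], they obtained three interacting Wess-Zumino (WZ) duals:

| sQED | WZ superpotential | real superfields | IR flavor symmetry |
|---|---|---|---|
| no singlets, $\mathcal W=0$ | $\mu_I\,M\sigma_IM^\dagger$ | 7 | $U(2)$ |
| four singlets | $H\,MM^\dagger$ and $H^3$ | 5 | $O(4)$ |
| $\mathcal N=2$, two chirals of charge $+1$ | determinant of a traceless Hermitian $3\times3$ matrix | 8 | $SU(3)$ |

The first and third dualities also appear in [2], and the $SU(3)$ enhancement was noticed in [4]. Using the $\varepsilon$ expansion, [1] found that these fixed points are stable against $U(2)$-preserving deformations. Two questions remained. What happens if $U(2)$ is broken? The eight-field model has 120 cubic couplings, and only four are $U(2)$ invariant. Also, those four couplings have two attractive fixed points, only one with $SU(3)$ symmetry. Which one does the flow reach?

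Later work gives partial information. Rong and Su [5] studied the $SU(3)$ model as a member of Cvitanović's $F_4$ family [6]. They computed the dimension of the elementary field at two loops. They also gave bootstrap estimates for parity-odd operators in the $\mathbf 1$, $\mathbf 8$ and $\mathbf{27}$, assuming the singlet irrelevant. The cubic couplings in the $\mathbf{64}$ are not visible in their correlator. Liendo and Rong [7] classified the one-loop fixed points with $n\le3$ superfields, and highly symmetric ones with $n=4,5$. They showed that an invariant $T_3$ obeys $T_3\ge-1$, while a fixed point requires $T_3>-3/4$. Bounds for general Yukawa theories are in [8].

Our results are the following.

1. **A sharp bound.** Every one-loop fixed point with $n$ real superfields obeys
$$\frac1n\sum_i\gamma_i\le\frac{n+2}{2(n+10)}\,\varepsilon . \tag{1.1}$$
Equality holds for exactly one theory for each of $n=2,5,8,14,26$, and for no other $n$. The last four have symmetry $SO(3)$, $SU(3)$, $Sp(3)$ and $F_4$. Each is the unique global minimum of the $A$-function.

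2. **Stability without symmetry.** These fixed points are stable against all cubic deformations. For $SU(3)$ the complete list of exponents is
$$\omega_{\bf 1}=\varepsilon-\tfrac{19}{27}\varepsilon^2,\qquad \omega_{\bf 8}=\tfrac{19}{9}\varepsilon-\tfrac{221}{243}\varepsilon^2,\qquad \omega_{\bf 27}=\omega_{\bf 64}=\varepsilon+\tfrac1{27}\varepsilon^2 , \tag{1.2}$$
up to $O(\varepsilon^3)$. The $O(4)$ model is also stable against all cubic deformations. The seven-field model, the only one without enhancement, is not.

3. **The endpoint of the flow.** An explicit unbounded region of couplings flows to the $SU(3)$ point at one loop. It contains the flow used in [1] to derive the duality. The same holds for $SO(3)$, $Sp(3)$ and $F_4$.

4. **A new enhancement.** An sQED with two flavors and a monopole superpotential is dual to the five-field $SO(3)$ model.

Results 1–3 are derived analytically from the beta functions, at the stated loop order. Applying them to sQED in $D=3$ requires the same two assumptions as in [1]: mirror symmetry survives the deformations, and the $\varepsilon$ expansion is qualitatively reliable at $\varepsilon=1$. Result 4 rests on these assumptions. We do not address the mismatch, noted in [1,5], between the estimates of $\Delta_\Phi$ and the value $1$ required by $\mathcal N=2$ supersymmetry.

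### Organization of the paper

Section 2 sets up the beta function and Section 3 proves the bound. Section 4 computes the exponents, and Section 5 follows the flows globally. Section 6 treats the $O(4)$ and seven-field models. Section 7 returns to the gauge theories.

## 2 Cubic Wess-Zumino models in $D=4-\varepsilon$

We consider $n$ real superfields with
$$\mathcal W=\tfrac16h_{ijk}\Phi_i\Phi_j\Phi_k , \tag{2.1}$$
where $h$ is real and symmetric. We absorb a factor $4\pi$ in $h$. Parity acts as $\Phi\to-\Phi$ and allows only odd powers in $\mathcal W$. Linear terms are the mass parameters, which are tuned to zero as in [1]. Terms of degree five or more are irrelevant at small $\varepsilon$. Stability is therefore decided by the cubic terms.

**Notation.** Let $(L_i)_{jk}=h_{ijk}$ and
$$T_{ij}=\operatorname{tr}L_iL_j,\qquad V_{ijk}=\operatorname{tr}L_iL_jL_k,\qquad \lambda_{ijkl}=h_{ijq}h_{klq}+h_{ikq}h_{jlq}+h_{ilq}h_{jkq}. \tag{2.2}$$
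For a matrix $N$, a symmetric tensor $\xi$ and a vector $w$, define
$$\begin{aligned}(N\cdot\xi)_{ijk}&=N_{il}\xi_{ljk}+\text{cyclic}, & K(N)&=L_qNL_q,\\ (\mathcal K\xi)_{ijk}&=\xi_{ilp}h_{jpq}h_{kql}+\text{cyclic}, & (w\odot\delta)_{ijk}&=w_i\delta_{jk}+\text{cyclic}.\end{aligned} \tag{2.3}$$
Thus $T=K(1)$, and $\mathcal K$ is the sum of the actions of $K$ on the three pairs of indices. Under $\delta h=\xi$ we have $\delta V=\mathcal K\xi$. Inserting a symmetric $N$ in each internal line of $V$ in turn gives
$$U(N)=\tfrac12\big[\mathcal K(N\cdot h)-N\cdot V\big]. \tag{2.4}$$

**The beta function.** In components, (2.1) has Yukawa matrices $L_i$ and quartic coupling $\lambda$. We continue it to $D=4-\varepsilon$ as in [9]. The general two-loop results, eqs. (3.2), (3.3) and (4.1)–(4.3) of [10], give the anomalous dimension
$$\gamma=\tfrac12L_kL_k-\tfrac38T_{kl}L_kL_l-\tfrac18L_kL_lL_lL_k$$
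and the one-particle irreducible part of the vertex
$$2L_kL_iL_k-T_{kl}L_kL_iL_l-L_k\{T,L_i\}L_k-2L_kL_lL_iL_lL_k+2L_kL_lL_iL_kL_l-2\lambda_{iklp}L_kL_lL_p .$$
The scalars have the same $\gamma$ as the fermions.

The first vertex term is $2V$, and the next two give $-U(T)$. Expanding $\lambda$ in the last term produces three graphs. The non-planar one cancels the fifth term. The other two combine with the fourth term into $-2\mathcal KV$. Hence
$$\beta=-\tfrac\varepsilon2h+\gamma\cdot h+2V-U(T)-2\mathcal KV,\qquad \gamma=\tfrac12T-\tfrac12K(T). \tag{2.5}$$

At one loop the flow is a gradient [7]:
$$\beta=\nabla A,\qquad A=-\tfrac\varepsilon4\|h\|^2+\tfrac18\mathcal Q,\qquad \mathcal Q=3\operatorname{tr}T^2+4\langle h,V\rangle . \tag{2.6}$$
Norms and inner products are full contractions of indices. The function $A$ decreases towards the IR.

An eigenvalue $\omega$ of $\partial\beta/\partial h$ corresponds to a superpotential operator of dimension $\Delta=D-1+\omega$. The directions $\Omega\cdot h$, with $\Omega$ antisymmetric, are rotations of the fields and have $\omega=0$. We call a fixed point *stable* if all other exponents are positive. Its $O(n)$ orbit then attracts an open set of couplings.

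## 3 A sharp bound and the Cartan fixed points

We claim that every real symmetric tensor satisfies
$$\mathcal Q(h)\ge\frac{n+10}{n(n+2)}\,\|h\|^4 . \tag{3.1}$$
The argument is modelled on the bound of Rychkov and Stergiou for scalar theories [11].

Squaring $\lambda$ gives $\|\lambda\|^2=3\operatorname{tr}T^2+6\langle h,V\rangle$. Therefore
$$\mathcal Q=\operatorname{tr}T^2+\tfrac23\|\lambda\|^2 . \tag{3.2}$$
The first term is at least $\|h\|^4/n$, because $\operatorname{tr}T=\|h\|^2$. For the second, let
$$E_{ijkl}=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk},\qquad v_i=h_{ijj}.$$
Then $\|E\|^2=3n(n+2)$ and $\langle\lambda,E\rangle=3(|v|^2+2\|h\|^2)$. The Cauchy-Schwarz inequality gives
$$\|\lambda\|^2\ge\frac{12\|h\|^4}{n(n+2)} . \tag{3.3}$$
Adding the two bounds proves (3.1).

At a fixed point, $\langle h,\beta\rangle=0$ gives $\mathcal Q=\varepsilon\|h\|^2$. So $\|h\|^2\le\varepsilon\,n(n+2)/(n+10)$, which is (1.1). For arbitrary $h$, (3.1) gives
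$$A\ge-\frac{n(n+2)}{8(n+10)}\,\varepsilon^2 , \tag{3.4}$$
and also $A\to+\infty$ as $\|h\|\to\infty$. Thus no one-loop flow runs away.

**Equality.** Equality in (3.1) requires $v=0$ and $\lambda\propto E$. These conditions suffice, since they imply $T\propto1$. In terms of the superpotential they read
$$\nabla^2\mathcal W=0,\qquad |\nabla\mathcal W|^2\propto|\Phi|^4 .$$
For $n=2$ the solution is $\operatorname{Re}(\Phi_1+i\Phi_2)^3$. For $n\geq3$, Cartan's theorem [12] says that a nonzero real cubic solution exists only if $n=3m+2$ with $m=1,2,4,8$. It is unique up to scale and $O(n)$ rotations: it is the determinant of a traceless Hermitian $3\times3$ matrix over $\mathbb R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$.

With the right normalization these cubics saturate (3.4), so they are the unique global minima of $A$. We call them the *Cartan points*. For $n=8$ this is the $SU(3)$ model.

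For a model with $T=1$ and $V=T_3h$, as in [7], the inequality (3.3) reads
$$T_3\ge-\frac{n-2}{2(n+2)} .$$
This improves $T_3\ge-1$, and shows that the existence condition $T_3>-3/4$ always holds.

## 4 All cubic deformations at two loops

Write the Cartan point as $h=\sqrt t\,d$. In this section $L$, $K$ and $\mathcal K$ are built from $d$, normalized so that
$$T(d)=1,\qquad \lambda(d)=\kappa E,\qquad \kappa=\frac2{n+2}.$$
Contracting $\lambda(d)=\kappa E$ with a symmetric matrix $N$ gives
$$K(N)=\kappa N+\tfrac\kappa2(\operatorname{tr}N)\,1-\tfrac12L_i\operatorname{tr}(L_iN). \tag{4.1}$$
In particular $K(L_i)=\tau L_i$ and $V(d)=\tau d$, where $\tau=\kappa-\frac12$. The fixed-point equation is
$$\tfrac\varepsilon2=\big(\tfrac32+2\tau\big)t-\big(\tfrac32+3\tau+6\tau^2\big)t^2 , \tag{4.2}$$
with solution
$$t=\frac{n+2}{n+10}\,\varepsilon+\frac{3(n+2)(n^2+12)}{(n+10)^3}\,\varepsilon^2 .$$
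As a check of (2.5), this gives
$$\Delta_\Phi=1-\frac{4\varepsilon}{n+10}+\frac{(n-4)(n^2-4)}{(n+10)^3}\,\varepsilon^2,$$
in agreement with [5], and with [1] for $n=8$.

### Linearizing the flow

Set $\delta h=\sqrt t\,\xi$ and define
$$v_i=\xi_{ijj},\qquad P_{ij}=d_{ikl}\xi_{jkl},\qquad S=\tfrac12(P+P^T).$$
Applying (4.1) to each pair of indices of $\xi$ gives
$$\mathcal K\xi=3\kappa\,\xi+\tfrac\kappa2\,v\odot\delta-\tfrac12P^T\cdot d . \tag{4.3}$$

Suppressing powers of $t$, the variations of the terms in (2.5) are
$$\begin{aligned}\delta T&=2S, & \delta[K(T)]&=2S+2K(S),\\ \delta[U(T)]&=3\mathcal K\xi+(\mathcal K-\tau)(S\cdot d), & \delta[\mathcal KV]&=\mathcal K^2\xi+2\tau\mathcal K\xi .\end{aligned}$$
The third identity uses (2.4). The fourth uses the fact that $V$ is the diagonal of a symmetric trilinear map, so that $(\delta\mathcal K)\,d=2\mathcal K\xi$.

Suppose that
$$S\cdot d=\pi\,\xi,\qquad K(S)=\sigma S,\qquad \mathcal K\xi=(\tau+\nu)\,\xi$$
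for some numbers $\pi,\sigma,\nu$. Then $\xi$ is an eigenvector of $\partial\beta/\partial h$. Eliminating $\varepsilon$ with (4.2), its exponent is
$$\omega=(\pi+2\nu)\,t-\big[\pi(1+\sigma+\nu)+\nu(3+2\nu+8\tau)\big]t^2 . \tag{4.4}$$

### A complete set of eigenvectors

The tensors with $v=P=0$ form the orthogonal complement of all tensors $w\odot\delta$ and $N\cdot d$. An arbitrary matrix is a sum of four pieces:

- an antisymmetric matrix $\Omega$;
- a multiple of the identity;
- a matrix $L_w=w_iL_i$;
- a symmetric traceless matrix $N_0$ with $\operatorname{tr}L_iN_0=0$.

Since $L_w\cdot d=\kappa\,w\odot\delta$, the five families in the table below span all cubic couplings.

For $\xi=d$ we have $P=1$. For $\xi=w\odot\delta$ we have $v=(n+2)w$ and $P=2L_w$. For $\xi=N_0\cdot d$ we have $v=0$ and $P=N_0+2K(N_0)=(1+2\kappa)N_0$. For $\xi=\Omega\cdot d$, rotational covariance gives $S=0$ and $\mathcal K\xi=\tau\xi$. Equations (4.1) and (4.3) then give:

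| $\xi$ | $\pi$ | $\sigma$ | $\nu$ | $SU(3)$ | $SO(3)$ |
|---|---|---|---|---|---|
| $d$ | $3$ | $1$ | $2\tau$ | $\mathbf 1$ | $\mathbf 1$ |
| $w\odot\delta$ | $2\kappa$ | $\tau$ | $\kappa+\frac32$ | $\mathbf 8$ | $\mathbf 5$ |
| $N_0\cdot d$ | $1+2\kappa$ | $\kappa$ | $\kappa$ | $\mathbf{27}$ | $\mathbf 9$ |
| $v=P=0$ | $0$ | – | $2\kappa+\frac12$ | $\mathbf{64}$ | $\mathbf{13}$ |
| $\Omega\cdot d$ | $0$ | – | $0$ | $\mathbf{10}\oplus\overline{\mathbf{10}}$ | $\mathbf 7$ |

The last row consists of the rotations. Substituting the first four rows in (4.4), in order, we find
$$\begin{aligned}\omega_{\rm I}&=\varepsilon-\frac{3(n^2+12)}{(n+10)^2}\,\varepsilon^2,\\ \omega_{\rm II}&=\frac{3n+14}{n+10}\,\varepsilon+\frac{2(3n^3-21n^2-292n-508)}{(n+10)^3}\,\varepsilon^2,\\ \omega_{\rm III}&=\varepsilon+\frac{2(n^2-5n-18)}{(n+10)^2}\,\varepsilon^2,\\ \omega_{\rm IV}&=\varepsilon+\frac{3(n^2-4n-28)}{(n+10)^2}\,\varepsilon^2 .\end{aligned} \tag{4.5}$$
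Every leading coefficient is at least $1$, so all the Cartan points are stable at small $\varepsilon$. Higher loops cannot change this sign, and $O(n)$ covariance protects the zero modes. Setting $n=8$ gives (1.2).

For $n=5$ and $n=8$ the truncated exponents stay positive for all $0<\varepsilon\le1$. At $\varepsilon=1$ the dimensions are

| | $\Delta_{\rm I}$ | $\Delta_{\rm II}$ | $\Delta_{\rm III}$ | $\Delta_{\rm IV}$ |
|---|---|---|---|---|
| $SU(3)$ | 2.30 | 3.20 | 3.04 | 3.04 |
| $SO(3)$ | 2.51 | 2.68 | 2.84 | 2.69 |

All exceed the marginal value $2$. The bootstrap estimates of [5] for the first three $SU(3)$ entries are $2.50$, $4.28$ and $3.02$. For $n=14,26$ the two-loop terms are too large to extrapolate to $\varepsilon=1$.

## 5 Flows that end at the Cartan points

Fix $m\in\{1,2,4,8\}$ and put $p=m+1$, $s=2m$. There are $p$ real symmetric $s\times s$ matrices with $\{\Gamma^I,\Gamma^J\}=2\delta^{IJ}$. Consider $n=p+s+1=3m+2$ superfields $\mu_I$, $M_A$, $H$ with
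$$\mathcal W=\tfrac a2\,\mu_I\,M\Gamma^IM+\tfrac12H\big(b\,M^2+c\,\mu^2\big)+\tfrac g6H^3 . \tag{5.1}$$
For $m=2$ this is the $U(2)$-invariant family of [1], in a different normalization. We prove the following statement.

> Every one-loop trajectory starting with $a\ne0$, $bc\le0$, $(b,c)\neq(0,0)$ and arbitrary $g$ converges in the IR to the Cartan point.

We rescale the couplings to set $\varepsilon=1$, and use the index $0$ for $H$. The matrix $T$ is diagonal, with entries
$$T_\mu=sa^2+2c^2,\qquad T_M=2pa^2+2b^2,\qquad T_0=sb^2+pc^2+g^2 .$$
The nonzero components of $V$ are
$$\begin{aligned}V_{IAB}&=a\big[(2-p)a^2+b^2+2bc\big]\Gamma^I_{AB}, & V_{0AB}&=\big[pa^2(b+c)+b^2(b+g)\big]\delta_{AB},\\ V_{0IJ}&=\big[sa^2b+c^2(c+g)\big]\delta_{IJ}, & V_{000}&=sb^3+pc^3+g^3 .\end{aligned}$$

Changing the signs of $\mu$ and $H$ if necessary, we may take $a>0$, $x\equiv b\ge0$ and $y\equiv-c\ge0$. Put $u=2x-y$ and $Z=1-T_0$. The flow towards the IR, $\dot h=-2\beta$, is
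$$\begin{aligned}\dot a&=a\big[1-(s+8)a^2-2u^2\big],\\ \dot x&=x\,(Z-8x^2-4xg)-4pa^2u,\\ \dot y&=y\,(Z-8y^2+4yg)+2sa^2u,\\ \dot g&=-G,\qquad G=4(sx^3-py^3)+2g(sx^2+py^2)+6g^3-gZ .\end{aligned} \tag{5.2}$$

Let $\mathcal R$ be the region $a,x,y>0$. The coupling $a$ cannot change sign. We have $\dot x>0$ when $x=0<y$, and $\dot y>0$ when $y=0<x$. The locus $x=y=0$ is invariant, so it is not reached in finite time. Our trajectories therefore enter $\mathcal R$ and stay there.

They are bounded by Section 3. By Łojasiewicz's theorem [13], a bounded gradient trajectory of a polynomial converges to a single critical point. It remains to find the fixed points in $\mathcal R$ and to exclude its boundary.

### 5.1 There is only one fixed point in $\mathcal R$

Introduce the ratios
$$\eta=\frac yx,\qquad r=\frac gx,\qquad \rho=\frac{a^2}{x^2},\qquad z=\frac Z{x^2},$$
and write $w=\eta-1$ and $e=2-\eta$. The equations $\dot x=\dot y=0$ give
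$$z=8+4r+4p\rho e=8\eta^2-4\eta r-2s\rho e/\eta . \tag{5.3}$$
Equating the two expressions,
$$r=2w-\delta,\qquad \delta=\rho\,e\Big(\frac m\eta+\frac1{1+\eta}\Big). \tag{5.4}$$
The equation $\dot a=0$ says $(s+8)a^2+2u^2=Z+T_0$. Using the first expression for $z$, it becomes
$$(\rho-1)(2m+8-4pe)=(r+2)^2+4m+(m-1)e^2 . \tag{5.5}$$
The last equation is $\hat G\equiv G/x^3=0$, where
$$\hat G=f(r)-4p\rho\,e\,r,\qquad f(r)=4s-4p\eta^3+2r(s+p\eta^2-4)-4r^2+6r^3 . \tag{5.6}$$

We need two properties of $f$. First, $f'(r)\ge2(s+p\eta^2-4)-\frac89$, so $f$ is strictly increasing if $\eta\ge\frac{10}7$. Second,
$$f(2w)=4(w-1)\,q(w),\qquad q(w)=12w^2+(7-m)w-(m-1), \tag{5.7}$$
and $q$ is increasing for $w\ge\frac1{24}$.

If $e>0$ and $r<0$, the second expression in (5.3) gives $z<8\eta^2-4\eta r$. With $\theta=|r|/\eta$, this implies
$$\hat G<4m(2-|r|)-\eta^3\big[4p+2(p-4)\theta-4\theta^2+6\theta^3\big]. \tag{5.8}$$

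We now show that $\hat G\neq0$ whenever $e\ne0$. Note that $e<2$.

**Case 1: $e<0$.** Here $w>1$ and $r>2w$. Since $q(1)=20-2m>0$, we get $\hat G>f(r)>f(2w)>0$.

**Case 2: $e>0$, $\rho\le1$.** Equation (5.5) forces $\rho<1$ and $4pe-2m-8>4m+(m-1)e^2$. Equivalently,
$$(m-1)e^2-4(m+1)e+6m+8<0 .$$
The left side decreases on $e\le2$ and equals $2m-4$ at $e=2$. So $m=1$ and $e>\frac74$. Then $\eta<\frac14$, and $r<-\frac32$ by (5.4). Now (5.8) gives $\hat G<8+r^2-6|r|^3<0$.

**Case 3: $e>0$, $\rho>1$, $r\ge0$.** Equation (5.5) gives $\rho>3(m+2)/(m+4)$. Since $\eta<2$,
$$\delta>k_m e,\qquad k_m=\frac{(m+2)(3m+2)}{2(m+4)} .$$
On the other hand $\delta\le2w$ and $e=1-w$. Hence
$$w>\frac{k_m}{k_m+2}=\frac37,\ \frac47,\ \frac{21}{29},\ \frac{65}{77}\qquad\text{for } m=1,2,4,8 .$$
The polynomial $q$ is positive at each of these values, and $\eta>\frac{10}7$. As $w<1$, we get $\hat G\le f(r)<f(2w)<0$.

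**Case 4: $e>0$, $\rho>1$, $r<0$.** Since $p\ge2$, the bracket in (5.8) is at least
$$4m+2\theta^3+4(\theta-1)^2(\theta+1)>4m .$$
Using $|r|=\delta+2-2\eta$, we obtain
$$\hat G<4m\,(2\eta-\eta^3-\delta).$$
This is negative if $\eta\ge\sqrt2$. If $\eta<\sqrt2$, then $\frac1\eta+\frac1{1+\eta}>1$, so $\delta>2-\eta$. Moreover $2-\eta\ge2\eta-\eta^3$, because the difference is $(\eta-1)^2(\eta+2)$. Again $\hat G<0$.

We conclude that $e=0$. Then (5.4) and (5.5) give $r=2$ and $\rho=3$, and $\hat G=0$ by (5.7). The fixed point is
$$a^2=\frac1{2m+8},\qquad b^2=\frac{a^2}3,\qquad c=-2b,\qquad g=2b . \tag{5.9}$$
Its norm is
$$\|h\|^2=3psa^2+3sb^2+3pc^2+g^2=\frac{(3m+2)(3m+4)}{3m+12}.$$
This saturates (1.1), so (5.9) is the Cartan point.

### 5.2 The flow cannot end on the boundary

Suppose that a trajectory in $\mathcal R$ converges to a fixed point on the boundary. There are three possibilities.

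**Both $x$ and $y$ vanish in the limit.** Then $g(7g^2-1)=0$, so $Z\ge\frac67$. The terms with $a^2u$ cancel in $s\dot x+2p\dot y$, which is therefore positive near the limit. So the positive quantity $sx+2py$ cannot tend to zero.

**Exactly one of them vanishes.** Then (5.2) forces $a=0$ at the limit.

Suppose $y=0<x$, so that $Z=8x^2+4xg$. If $Z\le0$, then $g\le-2x$ and $G<0$, which is impossible. So $Z>0$. Since also $u>0$, we have $\dot y>0$ near the limit, a contradiction.

Suppose $x=0<y$, so that $Z=8y^2-4yg$. If $Z\le0$, then $g\ge2y$ and $G>0$. So again $Z>0$. Since now $u<0$, we have $\dot x>0$ near the limit, a contradiction.

**Only $a$ vanishes.** Equations (5.3) and (5.4) with $\rho=0$ give $g=2(y-x)$ and $Z=8xy$. From $Z+T_0=1$ we get
$$1-2u^2=(2m-4)x^2+8xy+(m+3)y^2 .$$
This is positive for $m\ge2$. For $m=1$, (5.7) restricts $y/x$ to $\frac12$, $1$ or $2$, and it is positive again. So $\dot a>0$ near the limit, a contradiction.

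This completes the proof. By Section 4, the basin of the Cartan orbit is open in the space of all cubic couplings. It therefore contains a neighborhood of $\mathcal R$, in which no symmetry is imposed.

## 6 The $O(4)$ and seven-field models

We work at one loop with $\varepsilon=1$. The linearized beta function is
$$2\,\delta\beta=-\xi+T\cdot\xi+\delta T\cdot h+4\mathcal K\xi . \tag{6.1}$$

### The $O(4)$ model is stable

Drop $\mu$ from (5.1) and take $s=4$. With $r=g/b$, the fixed-point equations are
$$b^2(12+4r+r^2)=1,\qquad 3r^3-2r^2+8=0 .$$
The cubic has one real root, $r\approx-1.196$. It lies between $-1.2$ and $-1.1$, so $b^2>\frac19$. The 35 couplings decompose under $O(4)$ as $2\cdot\mathbf1\oplus2\cdot\mathbf4\oplus\mathbf9\oplus\mathbf{16}$.

**Singlets.** The radial direction has $\omega=1$. The trace of the Jacobian in the $(b,g)$ plane gives the other exponent, $\omega=b^2(9r^2-4r)\approx2.04$.

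**Vectors.** Take $\xi_{00A}=w_A$ and $\xi_{ABC}=(v\odot\delta)_{ABC}$. Then $\delta T_{0A}=(2b+g)w_A+6bv_A$, and (6.1) acts on $(w,v)$ as
$$b^2\begin{pmatrix}10+8r+6r^2&6(6+r)\\6+r&(6+r)(2-r)\end{pmatrix}.$$
The determinant is proportional to $3r^3-2r^2+8$ and vanishes. The zero mode is the rotation of $H$ into $M$. The other exponent is $\omega=\frac12b^2(22+4r+5r^2)\approx1.41$.

**The $\mathbf 9$.** Replace $b\,\delta_{AB}$ by a symmetric matrix $B$. Then $2\beta_B=(T_0-1)B+8B^3+4gB^2$. A traceless variation has $\omega=2b^2(4+r)\approx0.65$.

**The $\mathbf{16}$.** For traceless $\xi_{ABC}$ we have $\delta T=0$, $T\cdot\xi=6b^2\xi$ and $\mathcal K\xi=3b^2\xi$. So $\omega=9b^2-\frac12\approx0.54$.

All the exponents are positive. This point has $\sum\gamma_i\approx0.78$, compared with $\frac76$ at the $SO(3)$ point. Five superfields thus admit at least two stable fixed points, and a Cartan point need not attract every flow.

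### The seven-field model is unstable

Drop $H$ from (5.1) and take $m=2$. The fixed point has $a^2=\frac1{12}$, $T_\mu=\frac13$ and $T_M=\frac12$. Consider
$$\xi_{IAB}=w_I\delta_{AB},\qquad \xi_{IJK}=(v\odot\delta)_{IJK}.$$
The only variation of $T$ is $\delta T_{AB}=4a\,w_I\Gamma^I_{AB}$. We also find
$$(\mathcal K\xi)_{IAB}=5a^2(w_I+v_I)\delta_{AB},\qquad (\mathcal K\xi)_{IJK}=4a^2(w\odot\delta)_{IJK}.$$
So (6.1) acts on $(w,v)$ as
$$\begin{pmatrix}8/3&5/3\\4/3&0\end{pmatrix},$$
and the exponents are $\frac53$ and $-\frac13$. The negative one belongs to the parity-preserving triplet deformation
$$\delta\mathcal W\propto\mu_I\,(M^2-2\mu^2),\qquad \Delta=3-\tfrac43\varepsilon+O(\varepsilon^2).$$

## 7 Back to sQED

The $\mathcal N=4$ mirror duality [3], in the $\mathcal N=1$ notation of [1], is
$$\begin{array}{c}U(1)_0\text{ with flavors }Q_{1,2}\text{ and singlets }\Phi_{1,2,3}\\ \mathcal W=\Phi_I\,Q\sigma_IQ^\dagger\end{array}\quad\Longleftrightarrow\quad\text{free complex }M_\pm . \tag{7.1}$$
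It maps the doublet of unit-flux monopoles $\mathfrak M_\pm$ to $M_\pm$. It also maps $\Phi_I$ to $M\sigma_IM^\dagger$, and $QQ^\dagger$ to $MM^\dagger$. We now use the assumptions stated in Section 1.

### The $SU(3)$ and $O(4)$ theories

The $SU(3)$ duality is obtained in [1] by coupling a free superfield to the relevant singlet $M^2-2\mu^2$ of the seven-field model. This is (5.1) with $m=2$, $a^2=\frac1{12}$ and $(b,c)\propto(1,-2)$. The flow starts in $\mathcal R$, so it ends at the $SU(3)$ point for any value of the coupling $g$. The other attractive fixed point of [1] has $bc>0$ and is never reached.

In the gauge theory, the eight WZ fields are three mesons, one gauge singlet and four real monopole operators. Their cubic polynomials include monopoles of flux up to three, and can break $U(2)$ completely. By Section 4, none of them destabilizes the fixed point. The eight real masses are the only relevant parity-preserving $\mathcal N=1$ deformations.

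By Section 6 the same holds for the $O(4)$ theory, with five mass parameters. In both cases the enhanced symmetry emerges even if a small deformation removes all continuous symmetry in the ultraviolet.

### sQED with a monopole superpotential $\leftrightarrow$ 5-field $SO(3)$ WZ model

Add a real superfield $H$ to (7.1), and deform by
$$\delta\mathcal W=H\Phi_3+\operatorname{Re}\big[(\Phi_1+i\Phi_2)\,\mathfrak M_+\big].$$
Both terms have dimension $\frac32$ and are relevant. In the gauge theory $H$ and $\Phi_3$ become massive, with $H=|Q_2|^2-|Q_1|^2$. On the free side, $\Phi_1+i\Phi_2$ maps to $2M_+M_-^\dagger$. We obtain
$$\begin{array}{c}U(1)_0\text{ with flavors }Q_{1,2}\text{ and singlets }\Phi_{1,2}\\ \mathcal W=\sum_{I=1}^2\Phi_I\,Q\sigma_IQ^\dagger+\operatorname{Re}\big[(\Phi_1+i\Phi_2)\mathfrak M_+\big]\end{array}\Longleftrightarrow\begin{array}{c}\text{WZ model with }H,\ M_\pm\\ \mathcal W=H\big(|M_+|^2-|M_-|^2\big)+2\operatorname{Re}\big(M_+^2M_-^\dagger\big).\end{array} \tag{7.2}$$

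The only continuous symmetry of the gauge theory is a $U(1)$ that mixes flavor and topological charge. Under it, $\mathfrak M_+$ and $\mathfrak M_-$ have charges $1$ and $2$. One mass parameter, the coefficient of $H$, must be tuned.

The right side of (7.2) is (5.1) with $m=1$, where $M_+$ plays the role of $M$ and $M_-$ that of $\mu$. It has $a\neq0$, $b=-c$ and $g=0$, so it lies in $\mathcal R$ and flows to the $n=5$ Cartan point. This fixed point was known [5,7], but we are not aware of an earlier gauge theory dual. The symmetry enhances as
$$U(1)\ \longrightarrow\ SO(3).$$
One meson and four monopoles,
$$\big\{\,\mathfrak M_-^\dagger,\ \ \mathfrak M_+^\dagger,\ \ |Q_2|^2-|Q_1|^2,\ \ \mathfrak M_+,\ \ \mathfrak M_-\,\big\},$$
form a spin-two multiplet with
$$\Delta=1-\tfrac4{15}\varepsilon+\tfrac7{1125}\varepsilon^2\approx0.74 .$$
By (4.5), this fixed point is also stable against every cubic deformation.
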